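\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[2D Euler: critical traveling waves near Couette]{Traveling waves near Couette flow\\ at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

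\begin{abstract}
Nontrivial traveling waves of the 2D Euler equation are known to accumulate at the Couette flow when the vorticity is measured in $H^s$ with $s<3/2$, and not to do so when $s>3/2$. We settle the endpoint: smooth waves with compactly supported vorticity perturbation and any prescribed speed exist arbitrarily close to Couette in $H^{3/2}$, and even in $H^{3/2}\cap C^1$. We then find the exact threshold in the Besov scale: for $1<p\le\infty$, rigidity holds in $B^{1+1/p}_{p,q}$ if and only if $q=1$. Finally, we determine the size of the critical waves. The largest vertical velocity of a traveling wave at $H^{3/2}(\T\times\R)$-distance at most $\eps$ from Couette is $\exp(-(16+o(1))/\eps^2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $D=\T\times\R$, with $\T=\R/2\pi\mathbb Z$. The vorticity $w=\pa_xv_2-\pa_yv_1$ of an ideal incompressible fluid on $D$ with velocity $\bv$ satisfies $\pa_tw+\bv\cdot\nabla w=0$. The Couette flow $\bv=(y,0)$, $w=-1$, is a stationary solution. Writing $\bv=(y,0)+\bu$ and $w=-1+\omega$ leads to
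\begin{equation}\label{euler}
\pa_t\omega+y\pa_x\omega+\bu\cdot\nabla\omega=0,\qquad \bu=\nabla^\perp\psi=(-\pa_y\psi,\pa_x\psi),\qquad \Delta\psi=\omega .
\end{equation}
A \emph{traveling wave} of speed $c$ is a solution $\omega(x-ct,y)$ of \eqref{euler} with $\omega\in L^2\cap L^\infty(D)$. It is \emph{trivial} if it does not depend on $x$, or equivalently if $u_2\equiv0$.

Bedrossian and Masmoudi \cite{BM} proved that small perturbations in a suitable Gevrey class undergo inviscid damping: the velocity converges to a nearby shear flow. See \cite{IJ} for the periodic channel and \cite{DM} for the role of the Gevrey exponent. A nontrivial traveling wave does not damp. Damping therefore fails in every topology in which such waves accumulate at $\omega=0$, and one would like to know exactly which topologies these are.

Lin and Zeng \cite{LZ} worked in the channel $\T\times(-1,1)$. They found nontrivial steady states in every $H^s$ neighborhood of Couette for $s<3/2$, and showed that all traveling waves in a small $H^s$ neighborhood are trivial for $s>3/2$. On $D$, Castro and Lear \cite[Theorem 1.1]{CL} constructed nontrivial traveling waves with $\omega\in C_c^\infty(D)$, speed of order one, and arbitrarily small $H^s$ norm, again for $s<3/2$. Recently, Guo, Luo and Qin \cite{GLQ} treated the infinite channel $\R\times[-1,1]$. They proved existence in $W^{s,p}$ for $s<1+1/p$ and in $C^{1-}$, and rigidity in $W^{s,p}$ for $s>1+1/p$, $1<p<\infty$, and in $C^{1+}$. Related subcritical constructions are known near other shear flows \cite{CL2,SZ}, for spatially quasi-periodic flows \cite{FMM}, and for fluids with variable density \cite{ZZ,NPP}. As far as we know, the critical exponent itself has remained undecided.

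Our first result is that waves persist at the critical exponent.

\begin{theorem}\label{thmA}
For every $c\in\R$ there is a sequence of nontrivial traveling waves $\omega_N\in C_c^\infty(D)$ of \eqref{euler}, with speed $c$, such that
\[
\|\omega_N\|_{H^{3/2}(D)}+\|\omega_N\|_{C^1(D)}\longrightarrow0 .
\]
More generally, $\omega_N\to0$ in $W^{1+1/p,p}$ for every $1\le p\le\infty$. If $|c|<1$, the same holds in the channel $\T\times(-1,1)$ with slip boundary conditions.
\end{theorem}

This extends the main theorem of \cite{CL} to $s=3/2$, and closes the gap between the two theorems of \cite{LZ} for the period $2\pi$. To see where the transition takes place we need a finer scale. Let $(P_j)_{j\ge0}$ be the inhomogeneous Littlewood--Paley projections on $D$, and set
\[
\|\omega\|_{B^{s,\gamma}_{p,q}}:=\Big\|\big((1+j)^\gamma\,2^{js}\|P_j\omega\|_{L^p(D)}\big)_{j\ge0}\Big\|_{\ell^q}.
\]
For $\gamma=0$ this is the Besov space $B^s_{p,q}$.

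\begin{theorem}\label{thmB}
Let $1<p\le\infty$, $1\le q\le\infty$ and $s,\gamma\in\R$.
\begin{enumerate}[(a)]
\item The waves $\omega_N$ of Theorem \ref{thmA} tend to zero in $B^{s,\gamma}_{p,q}(D)$ in each of the cases
\[
s<1+\tfrac1p;\qquad\quad s=1+\tfrac1p,\ \ q>1,\ \ \gamma\le1-\tfrac1q;\qquad\quad s=1+\tfrac1p,\ \ q=1,\ \ \gamma<0 .
\]
\item In all other cases, and in particular for $B^{1+1/p}_{p,1}$, there is $\eps_0>0$ such that every traveling wave on $D$ with $\|\omega\|_{B^{s,\gamma}_{p,q}}\le\eps_0$ is trivial.
\end{enumerate}
\end{theorem}

For instance, $H^{3/2}$ with $\gamma$ additional logarithmic derivatives is rigid if and only if $\gamma>1/2$.

The last result says how large the critical waves can be. With the normalization $\|\omega\|_{H^{s}}=\|(1-\Delta)^{s/2}\omega\|_{L^2([-\pi,\pi]\times\R)}$, define
\[
\cA(\eps):=\sup\big\{\|u_2\|_{L^\infty(D)}\ :\ \omega\text{ is a traveling wave of any speed},\ \|\omega\|_{H^{3/2}(D)}\le\eps\big\}.
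\]

\begin{theorem}\label{thmC}
There is $C>0$ such that, for all small $\eps>0$,
\[
C^{-1}\eps^6\exp\Big(-\frac{16}{\eps^2}\Big)\le\cA(\eps)\le\exp\Big(-\frac{16}{\eps^2}+\frac{C\sqrt{\log(1/\eps)}}{\eps}\Big).
\]
In particular $\eps^2\log\cA(\eps)\to-16$. The lower bound is achieved by waves in $C^\infty_c(D)$ of any prescribed speed.
\end{theorem}

\begin{remark}
If $\omega$ is a wave of speed $c$ and $m\ge1$ is an integer, then $\omega(mx,my)$ is a wave of speed $c/m$. Hence the waves on $D$ in Theorem \ref{thmA} can be taken $2\pi/m$-periodic in $x$, as in \cite{CL}. The rigidity statement and the upper bound for $\cA$ are proved only on $D$. We do not decide whether rigidity holds in $B^2_{1,1}$.
\end{remark}

\subsection{Sketch of the proof}
Linearize the steady equation at a shear flow whose vorticity perturbation $\varpi(y)$ is small and even. The vertical velocity then solves $-\Delta u_2=Qu_2$, with $Q\approx\varpi'(y)/y$. When $Q$ is close to twice the Dirac mass at $y=0$, the function $e^{-|y|}\sin x$ is an approximate solution and a bifurcation is possible. This mechanism, the reduction to a semilinear elliptic equation, and the tuning of a parameter by the intermediate value theorem all come from \cite{LZ} (see also \cite{LL}).

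The profiles in \cite{LZ,CL} have the form $\delta\varpi_*(y/\delta)$ near the critical layer, and the $\dot H^{3/2}$ norm of such a function does not depend on $\delta$. Instead, we spread the mass of $Q$ over many dyadic scales, with weights $a_j$. The bifurcation condition only fixes $\sum a_j$, while the $B^{1+1/p}_{p,q}$ norm is controlled by $\|a\|_{\ell^q}$. For equal weights $\varpi$ is a rounded corner, with slope $\pm1/L$ on $\delta<\pm y<\rho$, where $L\approx\log(\rho/\delta)$. The underlying fact is that the Hilbert transform of $\varpi'$ can be of order one at a point while $\varpi'$ is small. Hagstrom and Morrison \cite{HM} used this fact to destabilize homogeneous Vlasov--Poisson equilibria at the linear level. Our profiles also play the role that Moser's functions \cite{M} play for the critical Sobolev embedding.

Theorem \ref{thmC} needs a bound on the length of the bifurcating branch, so we use a quantitative fixed point argument in place of the Crandall--Rabinowitz theorem. It reaches amplitudes close to $\delta^2$. Since $\|\varpi\|_{H^{3/2}(D)}^2\approx8/L$, this gives the exponent $16$.

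For the converse we test $\Delta u_2=\pa_x\omega$ against $u_2$, as in \cite{LZ,GLQ}. Above the critical exponent the resulting singular integral can be estimated in absolute value. At the critical exponent its cancellation has to be kept, and we isolate a truncated Hilbert transform of $\pa_y\omega$ centered on the critical layer. This transform is bounded on $B^{1+1/p}_{p,1}$, which gives rigidity. In $H^{3/2}$ we show that, for a wave of amplitude $\alpha$, the scales below $\sqrt\alpha$ are negligible. The norm of the transform truncated at that scale gives the matching upper bound.

\subsection{Organization}
Section \ref{s:form} introduces the profile and the elliptic equation. Section \ref{s:lin} sets up the function spaces and treats the linear part. In Section \ref{s:main} we construct the waves and estimate their distance to Couette. Section \ref{s:rig} proves rigidity and the upper bound for $\cA$. Three technical lemmas are collected in the Appendix. Besides these we use only standard facts: the Sobolev and Bernstein inequalities \cite{BCD}, and interior elliptic estimates \cite{GT}.

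\section{Formulation of the problem}\label{s:form}

We write $\bar h(y)$ for the average of $h(x,y)$ in $x$, and $\tilde h=h-\bar h$. On the line, $\hat h(\xi)=\int he^{-iy\xi}\dd y$ and $\|h\|_{\dot H^s}^2=\frac1{2\pi}\int|\xi|^{2s}|\hat h|^2\dd\xi$. We fix an even function $\chi\in C_c^\infty(\R)$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$.

\subsection{The equation for the traveling wave}
For compactly supported $\omega$, the stream function in \eqref{euler} is $\psi=K*\omega$, with $K=\frac1{4\pi}\log(\cosh y-\cos x)$. For general $\omega\in L^2\cap L^\infty$ we take $\bu=(\bar u_1,0)+\nabla^\perp\tilde\psi$, where $\tilde\psi=(K-\bar K)*\omega$ and $\bar u_1$ is any primitive of $-\bar\omega$. The choice of primitive only shifts the speed. A traveling wave solves
\begin{equation}\label{tw}
(y-c+u_1)\,\pa_x\omega+u_2\,\pa_y\omega=0 .
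\end{equation}
If $\omega(x,y)$ solves \eqref{tw} with speed $0$, then $\omega(x,y-c)$ solves it with speed $c$. It is therefore enough to construct steady solutions on $\T\times I$, where $I=\R$ for the cylinder and $I=(-1-c,1-c)$ for the channel. Since $(y,0)+\bu=-\nabla^\perp(y^2/2-\psi)$, equation \eqref{tw} with $c=0$ holds wherever
\begin{equation}\label{semi}
\omega=f(y^2/2-\psi)
\end{equation}
for a smooth function $f$.

In Sections \ref{s:form}--\ref{s:main}, constants may depend on $I$ and on the indices of the spaces. They never depend on the parameters $J,N,a,\mu,\sigma$ introduced below. The integer $J$ is always assumed to be at least some large $J_0=J_0(I)\ge1$.

\subsection{The profile function}
Let $\varpi_*\in C_c^\infty(\R)$ be the even function determined by
\[
\varpi_*'(y)=\frac{\sgn y}{\log2}\big(\chi(y)-\chi(2y)\big).
\]
Given integers $J\le N$ and weights $a=(a_j)_{j=J}^N$ with $a_j\ge0$ and $\sum a_j=1$, we set
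\[
\varpi(y):=\sum_{j=J}^Na_j2^{-j}\varpi_*(2^jy),\qquad\rho:=2^{-J},\qquad\delta:=2^{-N},\qquad d(y):=|y|+\delta,\qquad|a|:=\max_ja_j .
\]
We regard $\varpi$ also as a function on $D$.

\begin{lemma}\label{l:profile}
The profile has the following properties.
\begin{enumerate}[(i)]
\item It is even, supported in $[-\rho,\rho]$ and constant on $[-\delta/4,\delta/4]$. Moreover,
\[
\frac{\varpi'(y)}y\ge0,\qquad\int_\R\frac{\varpi'(y)}y\dd y=2,\qquad|\varpi|\le C\rho,\qquad|\varpi^{(k)}|\le C_k|a|\,d^{1-k}\quad(k\ge1).
\]
\item For $1\le p,q\le\infty$ and $\gamma\in\R$, we have $\|\varpi\|_{B^{1+1/p,\gamma}_{p,q}}\le C\|(j^\gamma a_j)_j\|_{\ell^q}$.
\item If the weights are monotone, then $\|\varpi\|_{W^{2,1}}\le C|a|$.
\item If $a_j=1/n$ for all $j$, where $n=N-J+1$, and $L:=n\log2$, then
\[
\|\varpi\|_{H^{3/2}(D)}^2=8L^{-1}+O(L^{-2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varpi_*'(2^jy)$ has the sign of $y$ and is supported in $2^{-j-2}\le|y|\le2^{-j}$. Also $\int_0^\infty(\chi(t)-\chi(2t))\dd t/t=\log2$. This gives (i).

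Let $\varpi_j=2^{-j}\varpi_*(2^j\cdot)$. Then $\|\varpi_j\|_{L^p}\le C2^{-j(1+1/p)}$ and $\|\varpi_j\|_{W^{3,p}}\le C2^{j(2-1/p)}$. Using the first bound for $k\le j$ and the second for $k>j$, we get
\[
2^{k(1+1/p)}\|P_k\varpi_j\|_{L^p}\le C2^{-|j-k|}.
\]
Since $(1+k)^\gamma\le Cj^\gamma(1+|j-k|)^{|\gamma|}$, Young's inequality for sequences gives (ii).

With $\chi_j=\chi(2^j\cdot)$, summation by parts gives
\begin{equation}\label{abel}
(\log2)\,\varpi'=\sgn(y)\Big(a_J\chi_J+\sum_{j=J+1}^N(a_j-a_{j-1})\chi_j-a_N\chi_{N+1}\Big).
\end{equation}
The bracket vanishes near $y=0$, and $\|\chi_j'\|_{L^1}=2$. Together with (i), this gives (iii).

In case (iv), formula \eqref{abel} reads $\varpi'=L^{-1}\sgn(y)(\chi(y/\rho)-\chi(2y/\delta))$, and $\log(2\rho/\delta)=L$. With $\Theta_2$ as in Lemma \ref{l:log},
\[
\widehat{\varpi'}(\xi)=\frac{-2i}{L\xi}\big(\Theta_2(\rho\xi)-\Theta_2(\delta\xi/2)\big)\qquad(\xi>0).
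\]
That lemma gives $\|\varpi\|_{\dot H^{3/2}(\R)}^2=\frac4{\pi L^2}(L+O(1))$. By (i), $\|\varpi\|_{H^1(\R)}^2=O(L^{-2})$. Integration in $x$ contributes a factor $2\pi$.
\end{proof}

\subsection{The nonlinearity}
For $n\ge1$, let $G_n(y,z)$ be the Green function of $-\pa_y^2+n^2$ on $I$, with Dirichlet or decay conditions. Put
\[
\kappa:=G_1(0,0),\qquad\mu_0:=\frac1{2\kappa}.
\]
For $I=\R$ we have $G_n=e^{-n|y-z|}/(2n)$ and $\mu_0=1$. In all cases $G_1$ and $G_2$ are Lipschitz. The maximum principle gives $G_2(0,0)<\kappa$, and $0\le G_n\le G_2$ for $n\ge2$. We can thus fix $\vartheta<1$ such that, for $y,z\in I_\rho:=[-2\rho,2\rho]$,
\begin{equation}\label{green}
|G_1(y,z)-\kappa|\le C\rho,\qquad0\le G_n(y,z)\le\vartheta\kappa\quad(n\ge2).
\end{equation}
Fix also $\tau\in(0,1)$ with $\vartheta(1+\tau)<1$. The bifurcation parameter $\mu$ ranges over $[(1-\tau)\mu_0,(1+\tau)\mu_0]$.

The shear flow with vorticity perturbation $\mu\varpi$ is described by the even function
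\[
\Phi_\mu(y):=\frac{y^2}2-\mu\int_0^y(y-z)\varpi(z)\dd z .
\]
By Lemma \ref{l:profile}(i),
\begin{equation}\label{Phi}
\Phi_\mu'(y)=y\,(1+O(\rho)),\qquad|\Phi_\mu^{(k)}(y)|\le C_kd(y)^{2-k}\quad(k\ge1,\ |y|\le1).
\end{equation}
We may therefore define $f_\mu:\R\to\R$ by
\[
f_\mu(\Phi_\mu(y))=\mu\varpi(y)\quad(y\in\R),\qquad f_\mu(t)=\mu\varpi(0)\quad(t<0).
\]
This function is constant for $t\le\Phi_\mu(\delta/4)$, vanishes for $t\ge\Phi_\mu(\rho)$, and is smooth in $(\mu,t)$. Applying $(\Phi_\mu')^{-1}\pa_y$ repeatedly to its definition gives $|f_\mu^{(k)}(t)|\le C_k|a|(|t|+\delta^2)^{1/2-k}$ for $k\ge1$. Hence
\begin{equation}\label{fk}
|f_\mu^{(k)}(\Phi_\mu(y)-t)|\le C_k|a|\,d(y)^{1-2k}\qquad(k\ge1,\ |t|\le\delta^2/2).
\end{equation}

We look for $\psi=y^2/2-\Phi_\mu+\varphi$. Equation \eqref{semi} with $f=f_\mu$ becomes
\begin{equation}\label{goal}
-\Delta\varphi=F_\mu[\varphi]:=f_\mu(\Phi_\mu)-f_\mu(\Phi_\mu-\varphi).
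\end{equation}
We split $F_\mu[\varphi]=Q_\mu\varphi+R_\mu[\varphi]$, where $Q_\mu:=f_\mu'(\Phi_\mu)=\mu\varpi'/\Phi_\mu'$. By Lemma \ref{l:profile}(i) and \eqref{Phi},
\begin{equation}\label{mass}
Q_\mu\ge0,\qquad\kappa\int_{I_\rho}Q_\mu\dd y=\frac\mu{\mu_0}+O(\rho).
\end{equation}

\section{Functional setting and analysis of the linear part}\label{s:lin}

Let $H$ be the space of even functions $h=\sum_{n\ge0}h_n\cos nx$ in $H^1(\T)$, with norm $\|h\|_H^2=h_0^2+\sum_{n\ge1}n^2h_n^2$. It embeds in $L^\infty(\T)$, and $\|h_1h_2\|_H\le C\|h_1\|_H\|h_2\|_H$ for $h_1,h_2\in H$. We work in
\[
X:=C(I_\rho;H),\qquad Z:=L^1(I_\rho;H).
\]
For $F=\sum F_n(y)\cos nx\in Z$, extended by zero, and for $y\in I$, define
\[
\cG F(x,y):=-\int_0^y(y-z)F_0(z)\dd z+\sum_{n\ge1}\cos nx\int_{I_\rho}G_n(y,z)F_n(z)\dd z .
\]
Then $-\Delta\cG F=F$ on $\T\times I$. The nonzero modes of $\cG F$ vanish on the walls, or decay if $I=\R$. We separate the resonant part by writing
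\[
\cG F=\lambda(F)\cos x+\cG'F,\qquad\lambda(F):=\kappa\int_{I_\rho}F_1(z)\dd z .
\]

\begin{lemma}\label{l:lin}
We have $|\lambda(F)|\le\kappa\|F\|_Z$, $\ \|\cG'F\|_X\le\vartheta\kappa\|F\|_Z$, and $\|\cG'(Q_\mu\cos x)\|_X\le C\rho$.
\end{lemma}

\begin{proof}
The first bound is immediate. The operator $\cG'$ acts mode by mode. On $I_\rho\times I_\rho$ its kernel is $O(\rho)$ for $n=0,1$, and at most $\vartheta\kappa$ for $n\ge2$, by \eqref{green}. Minkowski's inequality gives the second bound, and continuity in $y$ follows by dominated convergence. The third bound involves only the mode $n=1$, and follows from \eqref{mass}.
\end{proof}

\begin{lemma}\label{l:nonlin}
Let $0<\sigma\le\rho\delta^2$. If $\|\varphi\|_X,\|\varphi'\|_X\le2\sigma$, then
\[
\|R_\mu[\varphi]-R_\mu[\varphi']\|_Z\le C\rho\,\|\varphi-\varphi'\|_X .
\]
\end{lemma}

\begin{proof}
Let $\varphi_t=t\varphi+(1-t)\varphi'$, so that $|\varphi_t|\le C\sigma\le\delta^2/2$. We have
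\[
R_\mu[\varphi]-R_\mu[\varphi']=(\varphi-\varphi')\int_0^1\big(f_\mu'(\Phi_\mu-\varphi_t)-f_\mu'(\Phi_\mu)\big)\dd t .
\]
Fix $y$. Since $\Phi_\mu$ does not depend on $x$, estimate \eqref{fk} with $k=2$ bounds the $H$ norm of the integrand by $C\sigma d(y)^{-3}$. Finally, $\sigma\int_\R d^{-3}\dd y=\sigma\delta^{-2}\le\rho$.
\end{proof}

\section{Construction of the traveling waves}\label{s:main}

\subsection{Existence and regularity}
The following statement is uniform in the number of scales of the profile.

\begin{theorem}\label{t:exist}
Let $J_0\le J\le N$, let $a$ be any weights as above, and let $0<\sigma\le\rho\delta^2$. There exist $\mu=\mu_0+O(\rho)$ and a smooth steady solution $(\omega,\bu)$ of \eqref{euler} on $\T\times I$, with $u_2=0$ on the walls if $I\ne\R$, such that:
\begin{enumerate}[(i)]
\item $\omega$ is supported in $|y|\le3\rho/2$;
\item $\|u_2\|_{L^\infty}\ge\sigma/2$, so that the solution is nontrivial;
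\item $|\nabla^k(\omega-\mu\varpi)|\le C_k|a|\,\sigma\,d(y)^{-1-k}$ for every $k\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the fixed point.} On the ball $\|\varphi-\sigma\cos x\|_X\le\sigma$, consider
\[
T_\mu\varphi:=\sigma\cos x+\cG'F_\mu[\varphi].
\]
By \eqref{mass} and Lemmas \ref{l:lin} and \ref{l:nonlin}, the Lipschitz constant of $T_\mu$ is at most $\vartheta(1+\tau)+C\rho$. For $J_0$ large, this is bounded by a fixed number less than $1$. The same lemmas and $R_\mu[0]=0$ give $\|T_\mu(\sigma\cos x)-\sigma\cos x\|_X\le C\rho\sigma$. Thus $T_\mu$ maps the ball into itself. It has a unique fixed point $\varphi_\mu$ there, and
\begin{equation}\label{close}
\|\varphi_\mu-\sigma\cos x\|_X\le C\rho\sigma .
\end{equation}
The contraction is uniform in $\mu$, and $T_\mu\varphi$ is continuous in $\mu$. Hence $\varphi_\mu$ is continuous in $\mu$.

\emph{Step 2: the choice of $\mu$.} By \eqref{mass}, \eqref{close} and Lemma \ref{l:nonlin},
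\[
\sigma^{-1}\lambda(F_\mu[\varphi_\mu])=\mu/\mu_0+O(\rho).
\]
The left side is continuous in $\mu$. It is less than $1$ at $(1-\tau)\mu_0$ and greater than $1$ at $(1+\tau)\mu_0$. So it equals $1$ for some $\mu$, and necessarily $\mu=\mu_0+O(\rho)$. For this $\mu$, put $\varphi=\varphi_\mu$ and $F=F_\mu[\varphi]$. Then $\varphi=\cG F$ on $\T\times I_\rho$, and we use this formula to extend $\varphi$ to $\T\times I$. In particular \eqref{goal} holds for $|y|<2\rho$, and $\varphi$ is smooth there by elliptic regularity.

\emph{Step 3: the Euler solution.} For $3\rho/2\le|y|\le2\rho$ we have $\Phi_\mu(y)-\varphi\ge\Phi_\mu(\rho)$, because of \eqref{Phi} and $|\varphi|\le C\rho^3$. So $F$ vanishes there, and its extension by zero is smooth. Define
\[
\psi:=y^2/2-\Phi_\mu+\varphi,\qquad\omega:=\Delta\psi=\mu\varpi-F .
\]
Then $\omega=f_\mu(y^2/2-\psi)$ for $|y|<2\rho$, and $\omega=0$ for $|y|\ge3\rho/2$. Hence \eqref{tw} holds everywhere with $c=0$, and (i) is proved. In the channel, $u_2=\pa_x\varphi$ vanishes on the walls.

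If $I=\R$, then $T_\mu$ preserves evenness in $y$, so $\psi$ and $\omega$ are even in $y$. The difference $\psi-K*\omega$ is harmonic, even in $y$, and its nonzero modes decay. It is therefore constant, and $\bu$ is the Biot--Savart velocity of $\omega$.

By \eqref{close}, the $\sin x$ coefficient of $u_2(\cdot,0)$ is $-\sigma(1+O(\rho))$. That coefficient is at most $\frac4\pi\|u_2\|_{L^\infty}$ in modulus, which gives (ii).

\emph{Step 4: derivative bounds.} Fix $(x_0,y_0)$ with $|y_0|\le3\rho/2$, and let $d_0=d(y_0)\le5\rho/2$. On the disk $|(x',y')|<1/10$, set
\[
\phi(x',y'):=\sigma^{-1}\varphi(x_0+d_0x',\,y_0+d_0y').
\]
The points involved lie in $|y|<2\rho$, and $d$ is comparable to $d_0$ on them. We have $|\phi|\le C$ and $-\Delta\phi=\mathcal F(y',\phi)$, where
\[
\mathcal F(y',\zeta):=d_0^2\,\zeta\int_0^1f_\mu'\big(\Phi_\mu(y_0+d_0y')-t\sigma\zeta\big)\dd t .
\]
By \eqref{Phi} and $\sigma\le d_0^2$, every derivative in $(y',\zeta)$ of the argument of $f_\mu'$ is $O(d_0^2)$. By \eqref{fk}, $\mathcal F$ and each of its derivatives are then $O(|a|d_0)$ for $|\zeta|\le C$. Interior $W^{2,p}$ and Schauder estimates now bound every derivative of $\phi$ near the origin by a constant. Since $\omega-\mu\varpi=-\sigma d_0^{-2}\mathcal F(y',\phi)$, undoing the scaling gives (iii).
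\end{proof}

\subsection{Distance of the traveling wave to the Couette flow}

\begin{proof}[Proof of Theorem \ref{thmA} and Theorem \ref{thmB}(a)]
Fix $J=J_0$, let $N\to\infty$, and choose
\[
a_j=\frac1{j\,S_N},\qquad S_N:=\sum_{j=J}^N\frac1j\longrightarrow\infty,\qquad\sigma=\rho\delta^5 .
\]
Let $\omega_N$ be the solution given by Theorem \ref{t:exist}, translated vertically by $c$. The translation does not affect the norms, so we ignore it. In the channel we extend $\omega_N$ by zero.

By (i) and (iii) of that theorem, $\|\omega_N-\mu\varpi\|_{W^{3,p}}\le C\delta\to0$ for every $1\le p\le\infty$. This norm controls all those under consideration. Since $\mu$ is bounded, it remains to estimate $\varpi$.

Lemma \ref{l:profile}(i) and (iii) give $\|\varpi\|_{C^1}+\|\varpi\|_{W^{2,1}}\le C/S_N\to0$. Moreover,
\[
\|(j^\gamma a_j)\|_{\ell^q}\le S_N^{1/q-1}\quad\text{if }\gamma\le1-\tfrac1q,\qquad\qquad\|(j^\gamma a_j)\|_{\ell^1}\le CS_N^{-1}\quad\text{if }\gamma<0 .
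\]
By Lemma \ref{l:profile}(ii), this settles the two critical cases of Theorem \ref{thmB}(a). If $s<1+1/p$, we use the embedding $B^{1+1/p}_{p,\infty}\subset B^{s,\gamma}_{p,q}$. Finally, $W^{1+1/p,p}=B^{1+1/p}_{p,p}$ for $1<p<\infty$, which includes $H^{3/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmC}]
Here $I=\R$ and $\mu_0=1$. For a large integer $n$, choose $J$ with $\frac1{2n}<\rho\le\frac1n$, and take
\[
N=J+n-1,\qquad a_j=\frac1n,\qquad L=n\log2,\qquad\sigma=\rho\delta^2=4\rho^3e^{-2L}.
\]
Theorem \ref{t:exist}(iii) gives $\|\omega-\mu\varpi\|_{H^k}\le C|a|\sigma\delta^{-k-1/2}$ for $k=1,2$. By interpolation,
\[
\|\omega-\mu\varpi\|_{H^{3/2}}\le C|a|\sigma\delta^{-2}\le CL^{-2}.
\]
Since $\mu=1+O(1/L)$, Lemma \ref{l:profile}(iv) yields a constant $C_1$ such that, for large $L$,
\[
\|\omega\|_{H^{3/2}}^2\le\frac8{L-C_1}.
\]
Let $n$ be the least integer with $L\ge8\eps^{-2}+C_1$. Then $\|\omega\|_{H^{3/2}}\le\eps$ and $L=8\eps^{-2}+O(1)$. Hence $\|u_2\|_{L^\infty}\ge\sigma/2\ge C^{-1}\eps^6e^{-16/\eps^2}$. A vertical translation gives any speed.
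\end{proof}

\section{Rigidity and size of traveling waves}\label{s:rig}

In this section $\omega$ is an arbitrary traveling wave on $D$. We write
\[
v:=u_2,\qquad V:=y-c+u_1,\qquad E:=\|\nabla v\|_{L^2(D)}<\infty .
\]
Then $\Delta v=\omega_x$ and $\bar v=0$, so that $\|v\|_{L^2}\le\|v_x\|_{L^2}$. The wave is trivial if and only if $E=0$.

For $1<p\le\infty$, let $p'$ be the conjugate exponent and $\beta:=1/(2p')\in(0,\frac12]$. If $p<\infty$, fix a finite $\nu>\max(p,1/\beta)$. If $p=\infty$, let $\nu=\infty$. We use the auxiliary norm
\[
[\omega]_p:=\|\omega\|_{C^\beta(D)}+\|\nabla\omega\|_{L^p_xL^\nu_y}.
\]
When it is finite, $V\omega_x+v\omega_y=0$ almost everywhere. For $0<r\le\frac12$ we also define the odd kernel
\[
\kk_r(z):=\frac{\chi(z)-\chi(z/r)}z .
\]
It is supported in $r/2\le|z|\le1$, and satisfies $|\kk_r(z)|\le|z|^{-1}$ and $|\kk_r'(z)|\le Cz^{-2}$.

\subsection{An energy identity at the critical layer}

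\begin{lemma}\label{l:energy}
Let $1<p\le\infty$, and suppose that $[\omega]_p\le\eps$ with $\eps$ small depending on $p$. Then $V(x,\cdot)$ has a unique zero $Y(x)$, and $|V|\ge\frac12|y-Y(x)|$. Set
\[
b(x):=\frac{v(x,Y(x))^2}{V_y(x,Y(x))},\qquad\cK_r[h](x):=\int_\R\kk_r(y-Y(x))\,h_y(x,y)\dd y,
\]
\[
\cI(r):=\int_D\chi\Big(\frac{y-Y(x)}r\Big)\,v\,\omega_x\dd x\dd y .
\]
Then $v\omega_x\in L^1(D)$, $\ \|b\|_{L^{p'}(\T)}\le CE^2$, and for all $0<r\le\frac12$
\begin{equation}\label{energy}
\Big|E^2+\cI(r)-\int_\T b\,\cK_r[\omega]\dd x\Big|\le C\eps E^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l:emb}(b), $\|V_y-1\|_{C^\beta}\le C\eps$. Hence $Y$ is well defined and $C^1$. With $z=y-Y(x)$ we can write $V=zW(x,z)$, where $W(x,z)=\int_0^1V_y(x,Y(x)+tz)\dd t$. This function satisfies
\[
|W-1|\le C\eps,\qquad|W(x,z)-W(x,0)|\le C\eps|z|^\beta .
\]
Let $M(x):=\|v(x,\cdot)\|_{L^2(\R)}+\|v(x,\cdot)\|_{C^\beta(\R)}$. Lemma \ref{l:emb}(c) gives $\|M^2\|_{L^{p'}}\le CE^2$, which proves the bound on $b$. By H\"older's inequality,
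\begin{equation}\label{holder}
\int_\T M(x)^2\,\|\omega_y(x,\cdot)\|_{L^\nu(\R)}\dd x\le C\eps E^2 .
\end{equation}

For $z\ne0$, the equation gives $-v\omega_x=v^2\omega_y/(zW)$. Since $\|v(x,\cdot)^2\|_{L^{\nu'}}\le M(x)^2$, it follows from \eqref{holder} that
\begin{equation}\label{far}
\int_{|z|\ge1/2}|v\,\omega_x|\dd x\dd y\le C\eps E^2 .
\end{equation}
In particular $v\omega_x\in L^1(D)$. Plancherel's identity and an integration by parts in $x$ give $E^2=\int\omega v_x=-\int v\omega_x$. We insert the partition $1=\chi(z/r)+z\kk_r(z)+(1-\chi(z))$ and use \eqref{far}:
\[
E^2=-\cI(r)+\int_D\kk_r(z)\,\frac{v^2}W\,\omega_y\dd x\dd y+O(\eps E^2).
\]
Finally, $|v^2/W-b(x)|\le CM(x)^2|z|^\beta$, and $|z|^{\beta-1}\in L^{\nu'}(-1,1)$ because $\nu>1/\beta$. By \eqref{holder}, replacing $v^2/W$ with $b(x)$ costs $O(\eps E^2)$, uniformly in $r$.
\end{proof}

\subsection{Rigidity in the endpoint Besov space}

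\begin{proof}[Proof of Theorem \ref{thmB}(b)]
In all the cases of (b), H\"older's inequality for sequences gives $B^{s,\gamma}_{p,q}\subset B^{1+1/p}_{p,1}$. So we may assume that $\|\omega\|_{B^{1+1/p}_{p,1}}\le\eps$. Then $[\omega]_p\le C\eps$ by Lemma \ref{l:emb}(a), and Lemma \ref{l:energy} applies.

For $h\in C^2(\R)$ and $R\ge1$ we claim that, uniformly in $r$,
\begin{equation}\label{hilb}
\Big|\int_\R\kk_r\,h'\dd z\Big|\le C\big(R\|h\|_{L^\infty}+R^{-1}\|h''\|_{L^\infty}\big).
\end{equation}
To see this, split $\kk_r=\kk_r\chi(Rz)+\kk_r(1-\chi(Rz))$. The first piece is odd, so we may replace $h'(z)$ by $h'(z)-h'(0)$. This gives the term with $h''$. In the second piece we integrate by parts. Its derivative is bounded by $Cz^{-2}$ and vanishes for $|z|<1/(2R)$, which gives the other term.

Apply \eqref{hilb} to $h(z)=P_j\omega(x,Y(x)+z)$ with $R=2^j$. Bernstein's inequality in the variable $y$ gives
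\[
|\cK_r[P_j\omega](x)|\le C2^{j(1+1/p)}\|P_j\omega(x,\cdot)\|_{L^p(\R)}.
\]
Taking the $L^p(\T)$ norm and summing over $j$, we get $\|\cK_r[\omega]\|_{L^p(\T)}\le C\eps$. Therefore \eqref{energy} implies $E^2\le|\cI(r)|+C\eps E^2$. By dominated convergence, $\cI(r)\to0$ as $r\to0$. If $\eps$ is small, we conclude that $E=0$.
\end{proof}

\subsection{The size of the waves in \texorpdfstring{$H^{3/2}$}{H3/2}}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmC}]
Let $\omega$ be a nontrivial wave with $\|\omega\|_{H^{3/2}}\le\eps$, where $\eps$ is small. By Lemma \ref{l:emb}(a), Lemma \ref{l:energy} applies with $p=2$ and with $C\eps$ in place of $\eps$. In this proof, $\|\cdot\|$ denotes the $L^2(\T)$ norm at a fixed height $y$. Define
\[
\alpha:=\sup_y\|\nabla v(\cdot,y)\|,\qquad\ell:=\log(1/\alpha),\qquad g(y):=\|\omega_y(\cdot,y)\| .
\]
By Lemma \ref{l:emb}(b), $0<\alpha\le C\eps$, so $\ell$ is large. The functions $v$ and $\tilde u_1$ have zero mean in $x$, and $\pa_x\tilde u_1=-v_y$. Hence
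\[
\|v\|_{L^\infty}+\|\tilde u_1\|_{L^\infty}\le C\alpha .
\]
It is thus enough to prove that
\begin{equation}\label{target}
\ell\ge16\eps^{-2}-C\eps^{-1}\sqrt{\log(1/\eps)},
\end{equation}
and we may assume from now on that $\eps^2\ell\le16$.

Since $\bar V'=1-\bar\omega$ is close to $1$, the function $\bar V$ has a zero. After a vertical translation, $\bar V(0)=0$. Then $|V(x,0)|\le C\alpha$, and so $\|Y\|_{L^\infty}\le C\alpha$.

\medskip
\emph{Step 1: bounds on thin strips.} We have $\int_\T\|\nabla\omega(x,\cdot)\|_{H^{1/2}(\R)}^2\dd x\le\eps^2$. We apply Lemma \ref{l:strip} for each $x$, and use $\eps^2\ell\le16$. This gives
\begin{equation}\label{strip}
\int_{|y|\le r}|\nabla\omega|^2\dd x\dd y+\int_{|y-Y(x)|\le r}|\nabla\omega|^2\dd x\dd y\le Cr\qquad(r\ge\alpha^2).
\end{equation}
(For $r\ge1/4$ this already follows from $\|\nabla\omega\|_{L^2}\le\eps$.) Using the Cauchy--Schwarz inequality on dyadic shells, and $\|g\|_{L^2}\le\eps$ for $|y|\ge1$, we obtain
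\begin{equation}\label{gb}
\int_{|y|\le r}g\dd y\le Cr,\qquad\int_{|y|\ge r}\frac g{|y|}\dd y\le C\ell,\qquad\int_{|y|\ge r}\frac g{|y|^3}\dd y\le\frac C{r^2}\qquad(\alpha\le r\le1).
\end{equation}
Fix $C_0\ge1$ with $\|Y\|_{L^\infty}\le C_0\alpha/2$. For $|y|\ge C_0\alpha$ we have $|V|\ge|y|/4$. The equation and Poincar\'e's inequality then give
\begin{equation}\label{outer}
\|\tilde\omega(\cdot,y)\|\le\|\omega_x(\cdot,y)\|\le4\|v\|_{L^\infty}\frac{g(y)}{|y|}\le C\alpha\,\frac{g(y)}{|y|}\qquad\text{for a.e. }|y|\ge C_0\alpha .
\end{equation}

\medskip
\emph{Step 2: comparison of $\alpha$ and $E$.} We claim that
\begin{equation}\label{aE}
\alpha\le C\ell^2E .
\end{equation}
Solving $\Delta v=\omega_x$ mode by mode with the kernels $e^{-|n||y-z|}/(2|n|)$ gives
\[
\alpha\le C\int_\R\|\omega_x(\cdot,y)\|\dd y .
\]
By \eqref{gb} and \eqref{outer}, the region $|y|\ge C_0\alpha$ contributes at most $C\ell\|v\|_{L^\infty}$. In the remaining strip, fix a small constant $\eta\in(0,1)$. Where $|y-Y|\le\eta\alpha$, we apply \eqref{strip} directly. Elsewhere we first use $|\omega_x|\le2\|v\|_{L^\infty}|\omega_y|/(\eta\alpha)$, and then \eqref{strip}. By the Cauchy--Schwarz inequality in $y$,
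\[
\int_{|y|\le C_0\alpha}\|\omega_x(\cdot,y)\|\dd y\le C\alpha^{1/2}\Big((\eta\alpha)^{1/2}+\frac{\|v\|_{L^\infty}}{\eta\alpha}\,\alpha^{1/2}\Big)=C\eta^{1/2}\alpha+\frac C\eta\|v\|_{L^\infty}.
\]
Here $C$ does not depend on $\eta$, provided that $\alpha\le\eta$. We choose $\eta$ so that the first term can be absorbed, and obtain $\alpha\le C\ell\|v\|_{L^\infty}$.

Next, the inequality $|h(y)|^2\le\|h\|_{L^2(\R)}\|h'\|_{L^2(\R)}$ gives, for every $y$,
\begin{equation}\label{trace}
\|v(\cdot,y)\|^2\le\|v\|_{L^2(D)}\|v_y\|_{L^2(D)}\le\|v_x\|_{L^2(D)}\|v_y\|_{L^2(D)}\le\tfrac12E^2 .
\end{equation}
Hence $\|v\|_{L^\infty}^2\le C\sup_y\|v(\cdot,y)\|\,\|v_x(\cdot,y)\|\le CE\alpha$. This proves \eqref{aE}.

\medskip
\emph{Step 3: the inner term.} We introduce two scales on either side of $\sqrt\alpha$:
\[
r_1:=\sqrt\alpha\,\ell^{-5},\qquad r_2:=\sqrt\alpha\,\ell .
\]
For small $\eps$ we have $4C_0\alpha\le r_1<r_2\le\frac12$. By \eqref{gb}, there is $y_*\in[\sqrt\alpha,2\sqrt\alpha]$ at which $g(y_*)\le C$ and \eqref{outer} holds. Thus $\|\tilde\omega(\cdot,y_*)\|\le C\sqrt\alpha$. Integrating $\pa_y\tilde\omega$ from $y_*$ and using \eqref{gb} again, we find
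\[
\|\tilde\omega(\cdot,y)\|\le C\sqrt\alpha\qquad\text{for }|y|\le\sqrt\alpha .
\]
Therefore
\[
\Big|\int_D\chi(y/r_1)\,v\,\omega_x\Big|=\Big|\int_D\chi(y/r_1)\,v_x\,\tilde\omega\Big|\le Cr_1\alpha^{3/2}=C\alpha^2\ell^{-5}.
\]
The difference $\chi((y-Y)/r_1)-\chi(y/r_1)$ is $O(\alpha/r_1)$ and is supported in $r_1/4\le|y|\le2r_1$. By \eqref{gb} and \eqref{outer}, its contribution to $\cI(r_1)$ is at most $C\alpha^3/r_1\le C\alpha^2\ell^{-5}$. With \eqref{aE}, we conclude that
\begin{equation}\label{inner}
|\cI(r_1)|\le CE^2/\ell .
\end{equation}

\medskip
\emph{Step 4: the main term.} We decompose
\[
\cK_{r_1}[\omega]=\big(\cK_{r_1}-\cK_{r_2}\big)[\omega]+\cK_{r_2}[\tilde\omega]+\cK_{r_2}[\bar\omega].
\]
Since $\log(r_2/r_1)=6\log\ell$, inequality \eqref{sharp}, applied for each $x$, gives
\[
\big\|(\cK_{r_1}-\cK_{r_2})[\omega]\big\|_{L^2(\T)}\le C\eps\sqrt{\log\ell}.
\]
In the second term we integrate by parts in $y$. We have $|\kk_{r_2}'(y-Y(x))|\le Cy^{-2}$, and this function vanishes for $|y|<r_2/4$. By Minkowski's inequality, \eqref{outer} and \eqref{gb},
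\[
\|\cK_{r_2}[\tilde\omega]\|_{L^2(\T)}\le C\alpha\int_{|y|\ge r_2/4}\frac g{|y|^3}\dd y\le\frac{C\alpha}{r_2^2}=\frac C{\ell^2}.
\]
For the third term, note that $2\pi\|\bar\omega\|_{\dot H^{3/2}(\R)}^2\le\eps^2$ and $\log(1/r_2)=\ell/2-\log\ell$. As $\ell$ is large, \eqref{sharp} gives
\[
\|\cK_{r_2}[\bar\omega]\|_{L^\infty(\T)}\le\Big(\frac{\pi\ell}2\Big)^{1/2}\frac\eps{\sqrt{2\pi}}=\frac{\eps\sqrt\ell}2 .
\]

We pair the first two terms with $\|b\|_{L^2}\le CE^2$, and the third with $\|b\|_{L^1}$. To bound the latter, observe that
\[
\int_\T|v(x,Y(x))-v(x,0)|^2\dd x\le\|Y\|_{L^\infty}\|v_y\|_{L^2(D)}^2\le C\alpha E^2 .
\]
Together with \eqref{trace} and $|V_y-1|\le C\eps$, this gives $\|b\|_{L^1}\le(\frac12+C\eps+C\sqrt\alpha)E^2$. Recalling that $\eps\sqrt\ell\le4$, we arrive at
\begin{equation}\label{mainterm}
\Big|\int_\T b\,\cK_{r_1}[\omega]\dd x\Big|\le\Big(\frac{\eps\sqrt\ell}4+C\eps\sqrt{\log\ell}+\frac C\ell\Big)E^2 .
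\end{equation}

\medskip
\emph{Step 5: conclusion.} We insert \eqref{inner} and \eqref{mainterm} in \eqref{energy} with $r=r_1$, and divide by $E^2>0$. Since $\log\ell\le C\log(1/\eps)$, we get
\[
1\le\frac{\eps\sqrt\ell}4+C\eps\sqrt{\log(1/\eps)}+\frac C\ell .
\]
The last two terms tend to zero with $\eps$, because $\ell\ge\log(1/\eps)-C$. Hence $\eps\sqrt\ell\ge2$, that is, $1/\ell\le\eps^2/4$. Substituting this back gives $\eps\sqrt\ell\ge4-C\eps\sqrt{\log(1/\eps)}$. Squaring proves \eqref{target}.
\end{proof}

\section{Appendix}

Here we prove the three auxiliary lemmas used above. In the first one, $p$, $\beta$ and $\nu$ are as in Section \ref{s:rig}.

\begin{lemma}\label{l:emb}
The following estimates hold.
\begin{enumerate}[(a)]
\item $[\omega]_p\le C\|\omega\|_{B^{1+1/p}_{p,1}}$ and $[\omega]_2\le C\|\omega\|_{H^{3/2}}$.
\item $\|\nabla\bu\|_{C^\beta(D)}\le C\|\omega\|_{C^\beta(D)}$.
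\item $\|v\|_{L^{2p'}_x(L^2_y\cap C^\beta_y)}\le C\|v\|_{H^1(D)}$ for every $v\in H^1(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Bernstein's inequality, in both variables and in $y$ alone respectively, gives
\[
\|P_j\omega\|_{C^\beta}\le C2^{j(\beta+2/p)}\|P_j\omega\|_{L^p},\qquad\|\nabla P_j\omega\|_{L^p_xL^\nu_y}\le C2^{j(1+1/p-1/\nu)}\|P_j\omega\|_{L^p}.
\]
Both exponents are at most $1+1/p$, and both are strictly smaller if $p<\infty$. It remains to sum over $j$.

(b) For the mean part, $\bar u_1'=-\bar\omega$. The kernel $K-\bar K$ has a logarithmic singularity and decays exponentially, so it is integrable. Hence $\|\tilde\psi\|_{L^\infty}\le C\|\omega\|_{L^\infty}$. Now apply the interior Schauder estimate to $\Delta\tilde\psi=\tilde\omega$ on unit disks.

(c) Since $(1+n^2)^{1/2-\beta}(1+\xi^2)^{1/2+\beta}\le1+n^2+\xi^2$, the Sobolev embedding in $x$ for Hilbert-valued functions gives
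\[
H^1(D)\subset H^{1/2-\beta}\big(\T;H^{1/2+\beta}(\R)\big)\subset L^{1/\beta}\big(\T;H^{1/2+\beta}(\R)\big).
\]
Finally, $1/\beta=2p'$ and $H^{1/2+\beta}(\R)\subset L^2\cap C^\beta$.
\end{proof}

\begin{lemma}\label{l:log}
For $\xi>0$, let
\[
\Theta_1(\xi):=\frac2\pi\int_0^\infty\chi(z)\frac{\sin z\xi}z\dd z,\qquad\Theta_2(\xi):=\xi\int_0^\infty\chi(z)\sin z\xi\dd z .
\]
Then, uniformly in $0<r<r'$ and for $i=1,2$,
\begin{equation}\label{frullani}
\int_0^\infty|\Theta_i(r'\xi)-\Theta_i(r\xi)|^2\frac{\dd\xi}\xi=\log\frac{r'}r+O(1).
\end{equation}
Moreover, for every $h\in H^{3/2}(\R)$ and $y_0\in\R$,
\begin{equation}\label{sharp}
\Big|\int_\R\frac{\chi(z/r')-\chi(z/r)}z\,h'(y_0+z)\dd z\Big|\le\Big(\pi\log\frac{r'}r+C\Big)^{1/2}\|h\|_{\dot H^{3/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $|\Theta_i(\xi)|\le C\xi$. We also have
\[
\Theta_1(\xi)-1=\frac2\pi\int_0^\infty\frac{\chi(z)-1}z\sin z\xi\dd z,\qquad\Theta_2(\xi)-1=\int_0^\infty\chi'(z)\cos z\xi\dd z,
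\]
and an integration by parts shows that both are $O(1/\xi)$. So $e_i:=\Theta_i-\mathbf 1_{(1,\infty)}$ belongs to $L^1\cap L^\infty(\dd\xi/\xi)$. For almost every $\xi$,
\[
\Theta_i(r'\xi)-\Theta_i(r\xi)=\mathbf 1_{(1/r',1/r)}(\xi)+e_i(r'\xi)-e_i(r\xi).
\]
Expanding the square gives \eqref{frullani}.

The kernel in \eqref{sharp} is odd, and its Fourier transform at $\xi>0$ is $-i\pi(\Theta_1(r'\xi)-\Theta_1(r\xi))$. By \eqref{frullani}, the square of its $\dot H^{-1/2}$ norm is $\pi\log(r'/r)+O(1)$. Plancherel's identity and the Cauchy--Schwarz inequality give \eqref{sharp}.
\end{proof}

\begin{lemma}\label{l:strip}
For $h\in H^{1/2}(\R)$, $y_0\in\R$ and $0<r\le1/4$,
\[
\int_{|y-y_0|\le r}|h|^2\dd y\le Cr\log(1/r)\,\|h\|_{H^{1/2}}^2 .
\]
\end{lemma}

\begin{proof}
Write $h=h_1+h_2$, where $\hat h_1=\hat h\,\mathbf 1_{|\xi|\le1/r}$. By the Cauchy--Schwarz inequality, $\|h_1\|_{L^\infty}^2\le C\log(1/r)\|h\|_{H^{1/2}}^2$. On the other hand, $\|h_2\|_{L^2}^2\le r\|h\|_{H^{1/2}}^2$.
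\end{proof}

\end{document}
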